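# Geodesic Length Functions and One-Holed Tori

Claude

*Autonomous unpublished manuscript*

**Abstract** We show that a function on the non-separating simple closed curves of a closed surface of genus at least three is a geodesic length function if and only if its restriction to every one-holed torus is one. In fact the positive solutions of a single trace identity are the points of the Teichmüller space together with an explicit abelian family. In genus two this is false, and exactly one further equation is needed. For genus at least three we also treat surfaces with boundary, and we determine all nowhere vanishing complex solutions of the identity.

## §0. Introduction

Let $\Sigma=\Sigma_{g,r}$ be a compact oriented surface of genus $g$ with $r$ boundary components. Let $\mathcal S(\Sigma)$ be the set of isotopy classes of essential simple closed curves, and let $\mathcal N=\mathcal N(\Sigma)$ be the subset of non-separating ones. Hyperbolic metrics have geodesic boundary, and a boundary component of length zero stands for a cusp. The *trace function* of a metric $m$ with length function $l_m$ is $t_m=2\cosh(l_m/2)$.

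Luo [Lu1] proved that a function on $\mathcal S(\Sigma)$ is a geodesic length function as soon as its restrictions to all incompressible one-holed tori and four-holed spheres are. Our purpose is to remove the four-holed spheres, and the separating curves with them.

Write $a\perp b$ if the curves $a,b$ meet exactly once, and let $T_a$ be the positive Dehn twist along $a$. A *solution* is a function $t$ on $\mathcal N$ such that
$$t(T_ab)+t(T_a^{-1}b)=t(a)t(b)\qquad\text{whenever } a\perp b. \tag{1}$$
The quantity
$$\kappa(a,b)=t(a)^2+t(b)^2+t(T_ab)^2-t(a)t(b)t(T_ab)-2$$
depends only on the one-holed torus filled by $a$ and $b$. We call this torus *reducible* if $\kappa=2$. Trace functions are solutions with $\kappa\le-2$.

**Theorem 1.** *Let $g\ge3$ and let $t:\mathcal N(\Sigma_{g,r})\to(0,\infty)$.*

*(a) Suppose $r=0$. Then $t$ satisfies (1) if and only if either $t=t_m$ for a hyperbolic metric $m$, unique up to isotopy, or $t=2\cosh\phi$ for a class $\phi\in H^1(\Sigma;\mathbf R)$. In particular, a function on $\mathcal N$ is a geodesic length function if and only if its restriction to every one-holed torus is one.*

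*(b) Suppose $r>0$. For each boundary component $b_1$ fix one four-holed sphere with connected complement, bounded by $b_1$ and three non-separating curves $b_2,b_3,b_4$. Fix in it ideal triangles $(x,y,z)$ and $(x,y,z')$, where $z$ separates $b_1,b_2$ from $b_3,b_4$. Then $t$ is a trace function if and only if it satisfies (1), some torus is irreducible, and the $r$ inequalities*
$$t(x)t(y)\ \ge\ t(z)+t(z')+2t(b_2)+t(b_3)t(b_4) \tag{2}$$
*hold.*

Here, as in [Lu1], an ideal triangle consists of three curves meeting pairwise twice. The inequalities cannot be omitted, as one sees by capping off a boundary component.

The bound on the genus is sharp. A *chain* is a sequence of curves $x_1,\dots,x_k$ with $x_i\perp x_{i+1}$ and all other pairs disjoint. Put $T_i=T_{x_i}$, and put $x_{ij}=T_{j-1}\cdots T_{i+1}x_i$ for $1\le i<j\le k+1$, so that $x_{i,i+1}=x_i$.

**Theorem 2.** *Fix a chain $x_1,\dots,x_5$ in $\Sigma_{2,0}$.*

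*(a) A positive solution $t$ is a trace function if and only if*
$$t(x_{13})t(x_{24})=t(x_{12})t(x_{34})+t(x_{14})t(x_{23})+2t(x_{56}). \tag{3}$$

*(b) For each $q>2$ there is a solution with $t(x_{ij})=2q,\ 2q^2,\ q^3+q,\ 2q^2,\ 2q$ for $j-i=1,\dots,5$ respectively. Its restriction to the complement of any non-separating curve, and hence to any one-holed torus, is a trace function. It is not a trace function on $\Sigma_{2,0}$.*

Theorem 1 is deduced from an algebraic statement. Let $U\Sigma$ be the unit tangent bundle and $\vec c$ the tangent lift of a curve $c$.

**Theorem 3.** *Let $g\ge3$. A function $t:\mathcal N(\Sigma_{g,r})\to\mathbf C-\{0\}$ satisfies (1) if and only if $t(c)=\operatorname{tr}\rho(\vec c)$ for some representation $\rho:\pi_1(U\Sigma)\to SL(2,\mathbf C)$.*

The closest earlier results are [Lu1] and its analogue [Lu2] for $SL(2)$ characters. Both assume the relations in every four-holed sphere. Martínez-Granado and Thurston [MT, Theorem E] recently characterized hyperbolic length functions on closed surfaces among functions on the whole fundamental group. They assume smoothing inequalities, and the trace identity for all pairs of elements with crossing axes. Theorem 1(a) uses the identity only for simple curves that cross once.

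A one-parameter deformation of the genus two character variety, with an action of the mapping class group, was found by Arthamonov and Shakirov [AS], [Ar]; see also [CS]. It suggested Theorem 2(b), and we claim no novelty for the existence of such a deformation. We construct it directly because we need its positivity. The Gram matrices of §1.4 are the Stokes matrices of [DM] and [FW]. The argument in §2 is a variant of the work of Humphries and Johnson [HJ] on twist-linear functions. Lemma 1 adapts the surgery of [Li] and [Lu1, Lemma 7].

Surfaces with non-empty boundary and genus at most two are not treated here, and we do not classify solutions that have zeros.

The proof of Theorem 3 has three steps. We first replace a solution by the generic point of its mapping class group orbit, so that a degeneracy which occurs once occurs everywhere. We then compare eigenvalues on the two sides of the chain relation, and find that the values inside a two-holed torus determine its boundary values. This step needs $g\ge3$. Finally, a pair of pants is used to read off a matrix from each arc in its complement, and these matrices assemble into a representation.

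§1 contains preliminaries, and §2 treats solutions with only reducible tori. The first two steps occupy §3, and Theorem 3 is proved in §4. Theorems 1 and 2 are proved in §5 and §6.

## §1. Preliminaries

1.1. *Conventions and standard facts*

Arcs are simple and are taken up to isotopy fixing the endpoints. Paths are composed from left to right. The mapping class group $\operatorname{Mod}(F)$ fixes $\partial F$ pointwise. Throughout, $K$ is an algebraically closed field of characteristic zero.

A solution restricts to every subsurface $F$. A representation $\rho:\pi_1F\to SL(2,K)$ *realizes* $t$ on $F$ if $\operatorname{tr}\rho=t$ on $\mathcal N(F)$. Two disjoint curves are *independent* if their union does not separate.

If $a\perp b$ and $t(b)=\beta+\beta^{-1}\ne\pm2$, then (1) gives
$$t(T_b^na)=x_+\beta^n+x_-\beta^{-n},\qquad \kappa(a,b)-2=(1-x_+x_-)(\beta-\beta^{-1})^2. \tag{4}$$
If $t(b)=2\beta=\pm2$, then $\kappa(a,b)-2=(t(T_ba)-\beta t(a))^2$.

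In $H_1(U\Sigma)$, a twist along $a\perp b$ adds $\pm\vec a$ to $\vec b$, and the boundary lifts of a pair of pants add up to $\pm$ the fiber. So the lifts of non-separating curves generate $H_1(U\Sigma)$ when $g\ge2$.

A *spin structure* is a function $\sigma(c)=\lambda(\vec c)$, where $\lambda:H_1(U\Sigma)\to\{\pm1\}$ is non-trivial on the fiber. A *twisted character* is a function $\sigma\operatorname{tr}\rho$ on $\mathcal S(\Sigma)$, where $\rho:\pi_1\Sigma\to SL(2,K)$. Trace functions are twisted characters [Lu1, §1.2]. If $t$ is a solution, so is $\sigma t$.

We use the following facts.

**(F1)** Any two curves in $\mathcal N$ are joined by a sequence of $\perp$-related curves [FM, §4.1]. If $g\ge2$, they are therefore also joined by a sequence in which consecutive curves are independent.

**(F2)** Let $F=\Sigma_{h,n}$ with $h\ge1$ and $n\ge2$. There is a *standard tree* of non-separating curves in $F$. These curves meet pairwise at most once, their intersection graph is a tree, and their twists together with the boundary twists generate $\operatorname{Mod}(F)$ [LP, Proposition 2.10]. The tree can be chosen so that two given boundary components are joined by an arc meeting it in a single point.

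- If $h=1$, the tree consists of a curve $y_0$ and disjoint curves $y_1,\dots,y_n\perp y_0$ which cut $F$ into pairs of pants.
- If $h\ge2$, the tree has $2h+n$ curves. The boundary twists are then redundant, because twists along non-separating curves generate $\operatorname{Mod}(F)$ [FM, §4.4]. The span of the lifts of the tree curves contains the lifts of all non-separating curves. So the former are a basis of $H_1(UF)\cong\mathbf Z^{2h+n}$.

**(F3)** For a chain $x_1,x_2,x_3$, the map $(T_1T_2T_3)^4$ is the product of the twists along the two boundary curves of its neighborhood. For disjoint curves $a,a',a''\perp b$, the map $(T_aT_{a'}T_{a''}T_b)^3$ is the product of the twists along the three boundary curves of their neighborhood [Ge].

**(F4)** In a closed surface of genus at least three, two homologous non-separating curves are joined by a sequence of homologous curves in which consecutive ones are disjoint [Pu].

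1.2. *A reduction lemma*

**Lemma 1.** *Let $\Lambda$ be a non-separating curve or proper arc in a surface $F$.*

*(a) For each $c\in\mathcal N(F)$ there is an integer polynomial which, for every solution $t$, expresses $t(c)$ in the values of $t$ on curves meeting $\Lambda$ at most once.*

*(b) If a nowhere zero solution agrees with another solution on the curves meeting $\Lambda$ exactly once, then the two agree on $\mathcal N(F)$.*

**Proof.** (a) Let $\delta$ be an arc from one side of $c$ to the other, with interior disjoint from $c$. Closing up the two halves of $c$ by $\delta$ gives curves $a\perp b$ with $\{T_ab,T_a^{-1}b\}=\{c,c'\}$. The curve $c'$ follows one half of $c$ forwards and the other half backwards. By (1), $t(c)=t(a)t(b)-t(c')$. We use induction on $k=|c\cap\Lambda|\ge2$.

*Case 1.* Two crossings that are adjacent along $\Lambda$ have the same sign. Take $\delta\subset\Lambda$ between them. Then $a$, $b$ and $c'$ each have fewer than $k$ crossings.

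*Case 2.* The signs alternate. We look for $\delta$ disjoint from $\Lambda$, with its ends on different arcs of $c-\Lambda$. For such a $\delta$, the curves $a$ and $b$ have fewer than $k$ crossings. The curve $c'$ has the same crossings as $c$, with some but not all signs reversed, so Case 1 applies to it.

Each segment of $\Lambda-c$ abuts only one side of $c$. Since $c$ does not separate, some component $R$ of $F-(c\cup\Lambda)$ touches both sides of $c$. If $R$ touches two different arcs of $c-\Lambda$, then $\delta$ exists. Otherwise $R$ touches a single arc $s$, from both sides, and we get a contradiction as follows.

If $k\ge3$, some segment of $\Lambda$ joins an end of $s$ to a crossing which is not an end of $s$. So $R$ touches a second arc. If $k=2$, both ends of $s$ lie on one side of $\Lambda$, and $R\cup s$ is a component of $F-\Lambda$ touching only that side. So $\Lambda$ separates.

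(b) If $c\in\mathcal N(F)$ misses $\Lambda$, there is a curve $b\perp c$ meeting $\Lambda$ once. Then $T_c^{\pm1}b$ also meet $\Lambda$ once, so (1) determines $t(c)$. Now apply (a). $\square$

1.3. *Multiplicative functions of arcs*

Fix two points on different boundary components of $F$. Let $Y$ be a function from the arcs between them to a group. Call $Y$ *multiplicative* if
$$Y(T_c^mT_{c'}^n\zeta)=L_c^mL_{c'}^nY(\zeta),\qquad L_c=Y(T_c\zeta)Y(\zeta)^{-1}, \tag{5}$$
whenever $c,c'\in\mathcal N(F)$ are disjoint and the arc $\zeta$ crosses first $c$ and then $c'$, once each. The two curves may be parallel. Every representation of the fundamental groupoid is multiplicative.

Take a standard tree and an arc $\eta$ as in (F2), and regard $\eta$ as the root of the tree. If $\eta,x_1,\dots,x_k=x$ is the path from the root to $x$, put $\eta_x=T_{x_k}\cdots T_{x_1}\eta$. Put $\eta_\eta=\eta$. If $x^-$ is the parent of $x$, then $\eta_{x^-}$ crosses $x$ once and $\eta_x=T_x\eta_{x^-}$. Let $\Gamma$ be the group generated by the twists along the tree curves.

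**Lemma 2.** *Two multiplicative functions that agree on all the arcs $\eta_x$ agree on the orbit $\Gamma\eta$.*

**Proof.** We show that they agree on $T_y^{\pm1}\eta_x$ for each tree curve $y$. Applying this to their compositions with elements of $\Gamma$ then proves the lemma by induction on word length.

If $x=y$ or $x=y^-$, then $T_y^{\pm1}\eta_x$ has the form $T_y^m\eta_{y^-}$, and (5) applies.

Suppose $y$ is off the path to $x$ and $y^-=x_i$ with $i<k$. Then $\eta_x=T_c\eta_{x_i}$, where $c=T_{x_k}\cdots T_{x_{i+2}}x_{i+1}$. The curve $c$ misses $y$ and crosses $\eta_{x_i}$ once. So (5) computes the value on $T_y^{\pm1}\eta_x$ from the values on $\eta_{x_i}$, $\eta_x$ and $\eta_y$.

In all other cases $T_y$ fixes $\eta_x$, by disjointness or by the braid relation. $\square$

1.4. *Chains and two-holed tori*

Given a solution $t$ and a chain $x_1,\dots,x_k$, let $G=(g_{ij})$ be the symmetric matrix with $g_{ii}=2$ and $g_{ij}=t(x_{ij})$ for $i<j$. Regard $G$ as the Gram matrix of a form $\langle\ ,\ \rangle$ in a basis $v_1,\dots,v_{k+1}$. Write $G=S+S^T$ with $S$ upper triangular and unipotent. For $\langle v,v\rangle=2$, let $h_v$ be the isometric involution $h_v(w)=\langle w,v\rangle v-w$. Put $h_i=h_{v_i}$.

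The twist $T_i$ sends $x_{ji}$ to $x_{j,i+1}$ for $j<i$, and sends $x_{il}$ to $x_{i+1,l}$ for $l>i+1$. Apart from these curves and their images, it fixes all the $x_{jl}$. By (1), the matrix of $t\circ T_i$ is therefore the Gram matrix of the basis obtained by the move
$$(v_i,v_{i+1})\mapsto(v_{i+1},\,h_{i+1}v_i). \tag{6}$$
These moves satisfy the braid relations and preserve the operator $C=h_{k+1}\cdots h_1$. The product $T_1\cdots T_k$ replaces the basis by $(v_2,\dots,v_{k+1},Cv_1)$. So its $(k+1)$-st power replaces each $v_i$ by $Cv_i$. For odd $k$, computing one coordinate at a time gives $S^TC=-S$, and hence $\det(\nu-C)=\det(\nu S^T+S)$.

**Lemma 3.** *Let $W$ be the neighborhood of a chain $x_1,x_2,x_3$, and let $t$ be a $K$-valued solution on $W$. Then $t$ is determined by $G$ and is realized by a representation $\rho$. The boundary traces $k_1,k_2$ of any such $\rho$ satisfy*
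$$\begin{aligned}\det(\nu-C)&=\nu^4-k_1k_2\nu^3+(k_1^2+k_2^2-2)\nu^2-k_1k_2\nu+1,\\ k_1+k_2&=g_{12}g_{34}-g_{13}g_{24}+g_{14}g_{23}.\end{aligned} \tag{7}$$

**Proof.** The group generated by $T_1,T_2,T_3$ is transitive on $\mathcal N(W)$. So $G$ determines $t$ by (6).

The surface $W$ is a ribbon graph with two vertices and edges $e_1,\dots,e_4$, in which $x_{ij}=e_ie_j^{-1}$. Its boundary loops are $e_4e_3^{-1}e_2e_1^{-1}$ and $e_1^{-1}e_2e_3^{-1}e_4$. Give the $2\times2$ matrices the non-degenerate form $\langle A,B\rangle=\operatorname{tr}(A\bar B)$, where $\bar B$ is the adjugate. There are matrices $A_1,\dots,A_4$ with Gram matrix $G$, and they lie in $SL(2,K)$. Put $\rho(e_i)=A_i$.

Since $h_A(Z)=A\bar ZA$, we have
$$h_{A_4}\cdots h_{A_1}(Z)=A_4\bar A_3A_2\bar A_1\,Z\,\bar A_1A_2\bar A_3A_4 .$$
This gives the first formula when the $A_i$ are linearly independent, and then always by Zariski density. At $\nu=-1$ it says that $(k_1+k_2)^2=\det(S-S^T)$. This is the square of the second formula, and the trivial representation fixes the sign. $\square$

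Thus the unordered pair $\{k_1,k_2\}$ depends only on $t$. We call its members the *boundary traces of $t$ on $W$*.

Now write the chain as $a,b,a'$. Suppose that $t(a)=\alpha+\alpha^{-1}$ and $t(a')=\alpha'+\alpha'^{-1}$ differ from $\pm2$. Put $D=\operatorname{diag}(\alpha,\alpha^{-1})$ and $D'=\operatorname{diag}(\alpha',\alpha'^{-1})$, with rows and columns indexed by $\pm$. In eigenbases of $\rho(a)$ and $\rho(a')$, the two arcs of $b$ have holonomies $X,Y\in SL(2,K)$, and
$$t(T_a^mT_{a'}^nb)=\operatorname{tr}(D^mXD'^nY)=\sum_{i,j=\pm1}\tau_{ij}\,\alpha^{im}\alpha'^{jn},\qquad\tau_{ij}=X_{ij}Y_{ji}. \tag{8}$$
We call the $\tau_{ij}$ the *coefficients* of $(a,b,a')$.

Put $u=X_{+-}X_{-+}$ and $w=Y_{+-}Y_{-+}$. Then $\tau_{+-}\tau_{-+}=uw$ and $\tau_{++}\tau_{--}=(1+u)(1+w)$. The pair of pants containing the first arc has third boundary trace
$$k_1=\operatorname{tr}(DXD'^{-1}X^{-1})=\frac\alpha{\alpha'}+\frac{\alpha'}\alpha-u(\alpha-\alpha^{-1})(\alpha'-\alpha'^{-1}). \tag{9}$$
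The same formula with $w$ in place of $u$ gives $k_2$. The representation is reducible on the first pair of pants exactly when $X$ has a zero entry, and on the second exactly when $Y$ has one.

## §2. Reducible Solutions

**Proposition 1.** *Let $g\ge3$, and let $t$ be a nowhere zero complex solution for which every torus is reducible. Then $t(c)=\lambda(\vec c)+\lambda(\vec c)^{-1}$ for a homomorphism $\lambda:H_1(U\Sigma)\to\mathbf C^*$.*

**Proof.** Choose $b\in\mathcal N$, with $t(b)\ne\pm2$ if possible, and write $t(b)=\beta+\beta^{-1}$. Let $F$ be $\Sigma$ cut along $b$. An arc $\zeta$ in $F$ between the two copies of a point of $b$ closes up to a curve $a\perp b$.

If $t(b)\ne\pm2$, let $Y(\zeta)$ be the number $x_+$ in (4); by reducibility, $x_-=1/x_+$. If $t$ takes only the values $\pm2$, let $Y(\zeta)=t(a)/2$. In both cases $t(a)=Y(\zeta)+Y(\zeta)^{-1}$, and twisting along either copy of $b$ multiplies $Y$ by $\beta$.

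We check that $Y$ is multiplicative. Let $c,c'$ be as in (5), with $t(c)=\gamma+\gamma^{-1}$ and $t(c')=\gamma'+\gamma'^{-1}$. If $t(c)=\pm2$, then $T_c$ multiplies $t$ by $\gamma$ on all curves $\perp c$, and the same holds for $c'$. So suppose that neither value is $\pm2$; the mixed case is the same with one variable.

Both $Y$ and $1/Y$, evaluated on $T_c^mT_{c'}^n\zeta$, are combinations of the four monomials $\gamma^{\pm m}\gamma'^{\pm n}$. Since $t$ is nowhere zero, $\gamma^{2m}$ and $\gamma'^{2n}$ each take at least three values. So the product of the two combinations equals $1$ as a Laurent polynomial. Hence each is a monomial, which gives (5).

By (F2), we may define $\lambda$ on $H_1(UF)$ by $\lambda(\vec x)=Y(\eta_x)/Y(\eta_{x^-})$ for the tree curves $x$, oriented as $\eta_x$ traverses them. The function $\zeta\mapsto Y(\eta)\lambda(\vec\zeta-\vec\eta)$ is multiplicative and agrees with $Y$ on the $\eta_x$. As $F$ has genus at least two, $\Gamma=\operatorname{Mod}(F)$. So the two functions agree on all arcs, by Lemma 2.

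In particular, $\lambda$ takes the same value on the two copies of $\vec b$. Hence it extends to $H_1(U\Sigma)$ so that $\lambda(\vec a)=Y(\zeta)$ for every closed-up arc. Lemma 1(b) finishes the proof. $\square$

## §3. Generic Solutions and Their Boundary Traces

In this section $g\ge3$, and $t$ is a nowhere zero complex solution having an irreducible torus.

3.1. *The generic point of an orbit*

Let $\mathbf C[\mathcal N]$ be the polynomial ring with one variable for each curve. Let $J$ be the ideal of polynomials that vanish at $t\circ\varphi$ for all $\varphi\in\operatorname{Mod}(\Sigma)$.

**Lemma 4.** *The ideal $J$ is prime, and each variable is transcendental over $\mathbf C$ modulo $J$.*

**Proof.** We first find $a$ such that $t(a)$ is not of the form $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. If there were none, the values on an irreducible torus would be numbers of this form in a fixed number field, hence finite in number. Dubrovin and Mazzocco [DM, Theorem 1.6] proved that a finite braid group orbit of triples $(x,y,z)$ with $x^2+y^2+z^2-xyz\ne4$ contains a triple with a zero entry. This is excluded here. (For positive solutions the citation is not needed; see §5.2.)

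Let $I$ be a prime ideal minimal over $J$ and contained in the maximal ideal of $t$. Let $f$ be the tautological solution with values in $\mathbf C[\mathcal N]/I$. It is nowhere zero.

Suppose $f(a)=\alpha+\alpha^{-1}$, where $\alpha$ is not a root of unity. By Lemma 1(a) and (4), each $f(T_a^nc)$ is a Laurent polynomial in $\alpha^n$. So $\bigcap_nT_a^nI$ is the kernel of a homomorphism to a ring of Laurent polynomials over a field. It is therefore prime, and it lies between $J$ and $I$. By minimality, $T_aI=I$.

Let $c\perp a$. If $f(c)$ were a complex number, then $f(T_a^{\pm1}c)=f(c)$, and (1) would give $f(a)=2$. So $f(c)$ is transcendental, and the argument applies to $c$ in turn. By (F1), all values of $f$ are transcendental and $I$ is invariant under $\operatorname{Mod}(\Sigma)$. Hence $I=J$. $\square$

From now on, $K$ is an algebraic closure of the fraction field of $R=\mathbf C[\mathcal N]/J$, and $f:\mathcal N\to K$ is the tautological solution. For each mapping class $\varphi$, the function $f\circ\varphi$ is the image of $f$ under a $\mathbf C$-automorphism of $K$. So an algebraic relation that holds for one configuration of curves holds for all configurations of the same topological type. We call this *homogeneity*. In particular, every torus is irreducible for $f$.

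3.2. *Non-degeneracy*

**Lemma 5.** *Let $a,a'\in\mathcal N$ be independent, or let them bound a two-holed torus. Then $f(a)^2\ne f(a')^2$, and for every $b\perp a,a'$ the four coefficients of $(a,b,a')$ are non-zero.*

**Proof.** *Step 1: a zero coefficient forces $f(a)^2=f(a')^2$.* Let $\rho$ realize $f$ on the neighborhood $W$ of $a\cup b\cup a'$. By homogeneity, $(T_b^na,b,T_b^na')$ has a zero coefficient for every $n$. So $\rho$ is reducible on one of the two corresponding pairs of pants.

Put $x=f(T_b^na)$ and $y=f(T_b^na')$. For one boundary trace $k$ of $W$ and infinitely many $n$, we get $x^2+y^2+k^2-kxy=4$. Equivalently,
$$(2y-kx)^2=(k^2-4)(x^2-4).$$
By (4), this is an identity of Laurent polynomials in $s=\beta^n$. If $k^2\ne4$, then $(x_+s+x_-s^{-1})^2-4$ is a square. This forces $x_+x_-=1$, that is, $\kappa(a,b)=2$, which is false. So $k=\pm2$ and $y=\pm x$.

*Step 2: independent curves.* If $f(a)^2=f(a')^2$ for one independent pair, then $f^2$ is constant on $\mathcal N$, by homogeneity and (F1). By (1), the values of $f$ then lie in $\{0,\pm2\}$, contrary to Lemma 4. This proves the lemma for independent pairs.

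*Step 3: curves bounding a two-holed torus.* Suppose $f(a)^2=f(a')^2$ for one such pair, and hence for all. Take a subsurface $F\cong\Sigma_{3,1}$ of $\Sigma$, and let $\bar F$ be $F$ capped with a disk.

Two disjoint curves of $\mathcal N(F)$ that are homologous in $\bar F$ bound a subsurface of $F$. That subsurface is an annulus or is made of one or two two-holed tori. So $f^2$ has the same value on the two curves. Thus $f^2$ is unchanged by pushing a curve across the disk, and it descends to $\mathcal N(\bar F)$. By (F4), it depends only on the homology class.

Take a chain $c,b,c'$ in $F$ with $c,c'$ independent. Write $f(c)=\gamma+\gamma^{-1}$ and $f(c')=\gamma'+\gamma'^{-1}$. Orient the curves so that $[T_c^mT_{c'}^nb]=[b]+m[c]+n[c']$. As $\gamma$ and $\gamma'$ are not roots of unity, we can choose $k\ge1$ so that neither of $\gamma^{k+1}\gamma'^{\pm k}$ is a root of unity.

The class $(k+1)[c]-k[c']$ has algebraic intersection $\pm1$ with $[b]$. So these two classes are represented by curves $d\perp b'$ in $F$. Comparing homology classes, we get
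$$f\big(T_c^{(k+1)j}T_{c'}^{-kj}b\big)^2=f(T_d^jb')^2\qquad\text{for all }j\in\mathbf Z.$$
Restrict $j$ to the multiples of an integer for which the exponentials involved generate a torsion-free group. Their span is then an integral domain, so the two exponential sums agree up to sign. By Step 2 and the choice of $k$, the first has four distinct terms with non-zero coefficients. The second has at most two terms. This is a contradiction. $\square$

3.3. *The boundary traces*

**Lemma 6.** *There is a sign $\epsilon$ with the following property. For every two-holed torus $W$ bounded by non-separating curves $d_1,d_2$, the boundary traces of $f$ on $W$ are $\epsilon f(d_1)$ and $\epsilon f(d_2)$.*

**Proof.** Extend a chain $x_1,x_2,x_3$ filling $W$ by a curve $x_4$ that crosses $d_1$ and $d_2$ once each. Let $C=h_4h_3h_2h_1$. By (F3) and §1.4,
$$f(T_{d_1}^nT_{d_2}^nx_4)=\langle C^nv_4,v_5\rangle .$$

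Write $f(d_i)=\delta_i+\delta_i^{-1}$. By Lemma 5, the four numbers $\delta_1^{\pm1}\delta_2^{\pm1}$ are distinct, and each occurs on the left with a non-zero coefficient. So they are the four eigenvalues of $C$ on the span of $v_1,\dots,v_4$. By (7),
$$k_1k_2=f(d_1)f(d_2),\qquad k_1^2+k_2^2=f(d_1)^2+f(d_2)^2 .$$
This gives the statement for $W$, with some sign. The sign is unique, because $f(d_1)+f(d_2)\ne0$. By homogeneity it does not depend on $W$. $\square$

Let $\sigma$ be a spin structure. On $\mathcal N(W)$ it agrees with a homomorphism $\pi_1W\to\{\pm1\}$, whose value on $d_i$ is $\sigma(x_1)\sigma(x_3)=-\sigma(d_i)$. So the solution $\sigma f$ satisfies Lemma 5, and it satisfies Lemma 6 with $-\epsilon$ in place of $\epsilon$.

## §4. Proof of Theorem 3

We keep the assumptions of §3 and prove the following.

**Proposition 2.** *If $\epsilon=1$, then $f$ and $t$ are restrictions of $SL(2)$ characters of $\pi_1\Sigma$. If $\epsilon=-1$, they are restrictions of twisted characters.*

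Multiplying $f$ by a spin structure if necessary, we assume that $\epsilon=1$. Homogeneity is not used in this section.

4.1. *The matrix of an arc*

Call a pair of pants $P$ with boundary curves $a_1,a_2,e$ *good* if $a_1$ and $a_2$ are independent. Then $e$ is non-separating and $\Sigma-P$ is connected.

Let $\xi$ be an arc in $P$ from $p_1\in a_1$ to $p_2\in a_2$. Let $D_i=\operatorname{diag}(\alpha_i,\alpha_i^{-1})$ have trace $f(a_i)$. Fix $X\in SL(2,K)$ with $\operatorname{tr}(D_1XD_2^{-1}X^{-1})=f(e)$. By (9), this prescribes the number $u(P)=X_{+-}X_{-+}$.

Let $\eta$ be any arc outside $P$ from $p_2$ to $p_1$. The neighborhood of $P\cup\eta$ is a two-holed torus with non-separating boundary curves, one of which is $e$. By Lemma 6, one of the two numbers $u,w$ of the chain $(a_1,\xi\eta,a_2)$ equals $u(P)$. By Lemma 5, $X$ has no zero entry.

Define $Y(\eta)_{ji}=\tau_{ij}/X_{ij}$. The formulas for $\tau_{++}\tau_{--}$ and $\tau_{+-}\tau_{-+}$ show that $\det Y(\eta)=1$. The matrix $Y(\eta)$ has no zero entry, and it is characterized by
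$$f\big(T_{a_1}^mT_{a_2}^n(\xi\eta)\big)=\operatorname{tr}\big(D_1^mXD_2^nY(\eta)\big)\qquad(m,n\in\mathbf Z). \tag{10}$$
In particular, $Y(T_{a_1}^mT_{a_2}^n\eta)=D_2^nY(\eta)D_1^m$.

Let $c$ be a curve outside $P$ that crosses $\eta$ once. By (1) and (10),
$$Y(T_c\eta)+Y(T_c^{-1}\eta)=f(c)Y(\eta).$$
Put $L_c=Y(T_c\eta)Y(\eta)^{-1}$. Both $L_c$ and $f(c)-L_c$ have determinant one, so $\operatorname{tr}L_c=f(c)$. Consequently $Y(T_c^n\eta)=L_c^nY(\eta)$.

Write $L_c=AEA^{-1}$ with $E$ diagonal and $\det A=1$, and put $B=A^{-1}Y(\eta)$. Then
$$f\big(T_{a_1}^lT_{a_2}^mT_c^n(\xi\eta)\big)=\operatorname{tr}(D_1^lXD_2^mAE^nB). \tag{11}$$
The eight coefficients of this exponential sum are $\tau_{ijk}=X_{ij}A_{jk}B_{ki}$.

**Lemma 7.** *Suppose that $c$ is independent of $a_1$ and of $a_2$.*

*(a) The matrices $A$ and $B$ have no zero entry. Let $P'$ be the pair of pants formed by $a_2$, $c$ and the part of $\eta$ between them, and let $e'$ be its third boundary curve. Then $\operatorname{tr}(D_2L_c^{-1})=f(e')$.*

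*(b) Let $c'$ be another such curve, disjoint from $c$ and crossed by $\eta$ after $c$. Then (5) holds with $\zeta=\eta$.*

**Proof.** (a) Setting $l=0$ in (11), we see that the coefficients of $(a_2,\xi\eta,c)$ are $A_{jk}(BX)_{kj}$. They are non-zero by Lemma 5. Setting $m=0$ treats $B$ in the same way. Now
$$\frac{\tau_{i++}\tau_{i--}}{\tau_{i+-}\tau_{i-+}}=\frac{A_{++}A_{--}}{A_{+-}A_{-+}} .$$
The pair of pants $P'$ is good, so we may also factor the $\tau_{ijk}$ starting from $P'$, with $a_1$ as the third curve. The same ratio then equals $(1+u(P'))/u(P')$. Thus $A_{+-}A_{-+}=u(P')$, and (9) gives the trace formula.

(b) Let $L(n)$ be the matrix $L_c$ for the arc $T_{c'}^n\eta$. The pair of pants $P'$ does not depend on $n$. So $\operatorname{tr}L(n)$ and $\operatorname{tr}(D_2L(n)^{-1})$ are constant, and therefore the diagonal entries of $L(n)$ are constant. The product of the off-diagonal entries is then constant too. It is non-zero, since $A$ has no zero entry.

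Let $\gamma'$ be an eigenvalue of $L_{c'}$ and put $s=\gamma'^n$. Both $Y(T_{c'}^n\eta)$ and $Y(T_cT_{c'}^n\eta)=L(n)Y(T_{c'}^n\eta)$ are combinations of $s$ and $s^{-1}$. So $L(n)$ is a combination of $s^2$, $1$ and $s^{-2}$. Its off-diagonal entries have constant non-zero product, so they are monomials.

If these monomials are not constant, one of them is a multiple of $s^2$. By (a) applied to $c'$, the coefficient of $s$ in $Y(T_{c'}^n\eta)$ has no zero entry. So $L(n)Y(T_{c'}^n\eta)$ would contain a term in $s^3$, which is impossible. Hence $L(n)=L_c$ for all $n$, and (5) follows. $\square$

4.2. *Cut surfaces*

A *cut surface* is obtained by cutting $\Sigma$ along disjoint curves whose union does not separate.

**Lemma 8.** *The solution $f$ is realized on every cut surface $Z$ of genus two.*

**Proof.** Since $g\ge3$, some component $e$ of $\partial Z$ is a copy of a cutting curve. Choose a pair of pants $P\subset Z$ with boundary $a_1,a_2,e$ whose complement $F$ in $Z$ is connected. Then $P$ is good, and $F\cong\Sigma_{1,n}$ with $n\ge3$. Every curve in $\mathcal N(F)$ is independent of $a_1$ and of $a_2$ in $\Sigma$. So $Y$ is multiplicative on $F$, by Lemma 7.

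Choose the standard tree so that $y_n,a_2,y_1$ bound a pair of pants, and so do $y_1,a_1,y_2$. Let $\eta$ cross only $y_1$. The surface $F$ retracts to the union of $\eta$ and the tree curves. So the $n+2$ arcs $\eta_x$ freely generate the fundamental groupoid of $F$ based at $p_1,p_2$. Together with $\xi$, they freely generate that of $Z$.

Define $\rho(\xi)=X$ and $\rho(\eta_x)=Y(\eta_x)$. By Lemma 2, $\rho=Y$ on $\Gamma\eta$.

Apply (F3) to $y_n,y_1,y_2\perp y_0$. The third boundary curve of their neighborhood misses $\eta$. So $T_{a_1}T_{a_2}\eta\in\Gamma\eta$, and the central element $T_{a_1}T_{a_2}$ preserves $\Gamma\eta$. It follows that
$$\rho(a_2)M\rho(a_1)=D_2MD_1\qquad\text{for all } M\in Y(\Gamma\eta).$$
These matrices $M$ include all $D_2^jY(\eta)D_1^j$. The latter span the $2\times2$ matrices, because $Y(\eta)$ has no zero entry and the numbers $\alpha_1^{\pm1}\alpha_2^{\pm1}$ are distinct. Hence $\rho(a_i)=\delta D_i$ for $i=1,2$, with a common sign $\delta$.

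To find $\delta$, compute $f(y_n)$ in two ways. First,
$$f(y_n)=\operatorname{tr}\big(Y(\eta_{y_n})Y(\eta_{y_0})^{-1}\big)=\operatorname{tr}\rho(y_n).$$
Second, Lemma 7(a) with $c=y_1$ gives
$$f(y_n)=\operatorname{tr}(D_2L_{y_1}^{-1})=\delta\operatorname{tr}\rho(y_n).$$
So $\delta=1$.

By (F2), every arc in $F$ from $p_2$ to $p_1$ lies in $T_{a_1}^lT_{a_2}^m\Gamma\eta$ for some $l,m$. Therefore $\rho=Y$ on all these arcs. Let $\Lambda$ be the arc in $P$ from $e$ to itself that separates $a_1$ from $a_2$. By (10), $\operatorname{tr}\rho=f$ on every curve of $Z$ crossing $\Lambda$ once. Apply Lemma 1(b). $\square$

**Lemma 9.** *Let $Z$ be a cut surface of positive genus with at least two cutting curves. Any two representations realizing $f$ on $Z$ are conjugate, and they are irreducible.*

**Proof.** Choose disjoint curves $a_1,a_2,c$ in $Z$, each crossing a curve $b\subset Z$ once, as follows. The curves $a_1,a_2$ bound a pair of pants $P$ with a copy of the first cutting curve. The curves $a_2,c$ bound one with a copy of the second. Then $a_1,a_2,c$ are pairwise independent in $\Sigma$.

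Let $\rho$ realize $f$, and choose bases at $p_1,p_2$ in which $\rho(a_i)=D_i$. The non-zero numbers $\tau_{ijk}$ of (11) also factor in terms of $\rho$, with $X'=\rho(\xi)$ in place of $X$. The ratio $\tau_{++k}\tau_{--k}/(\tau_{+-k}\tau_{-+k})$ then shows that $X'_{+-}X'_{-+}=u(P)$. After diagonal changes of basis, $X'=X$. In particular, $\rho$ is irreducible on $P$.

By (10), $\rho(\eta)=Y(\eta)$ for every arc $\eta$ in $Z-P$ from $p_2$ to $p_1$. These arcs and $\xi$ generate the fundamental groupoid of $Z$. So $\rho$ is determined up to conjugacy. $\square$

4.3. *Gluing*

We show by induction on the genus that $f$ is realized on every cut surface $Z$ of genus at least two, including $\Sigma$ itself. Lemma 8 starts the induction. Let $Z$ have genus at least three. For $d\in\mathcal N(Z)$, let $\rho_d$ realize $f$ on $Z_d=Z-d$.

Let $d,d'$ be independent in $Z$. By Lemma 9, $\rho_d$ and $\rho_{d'}$ are conjugate on the connected surface $Z_d\cap Z_{d'}$. By van Kampen's theorem, they glue to a representation $\rho_{dd'}$ of $\pi_1Z$.

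We use the following consequence of Schur's lemma. Let a surface be the union of two open subsurfaces with connected intersection. If two representations are conjugate on each piece and irreducible on the intersection, then they are conjugate.

Suppose that $d\cup d'\cup d''$ does not separate $Z$. Its complement contains a good pair of pants with boundary $d,d'$ and a third curve of $\mathcal N(Z_{d''})$. The representation $\rho_{d''}$ is irreducible on it, by §4.1. Apply the above to
$$Z_{d''}=(Z_{d''}-d)\cup(Z_{d''}-d').$$
Together with Lemma 9, it shows that $\rho_{dd'}$ restricts to a conjugate of $\rho_{d''}$. Applied to $Z=Z_d\cup Z_{d''}$, it then shows that $\rho_{dd'}$ and $\rho_{dd''}$ are conjugate.

By (F1) for $Z_d$, the conjugacy class of $\rho_{dd'}$ does not depend on $d'$. By (F1) for $Z$, it does not depend on $d$ either. Every curve of $\mathcal N(Z)$ lies in some $\mathcal N(Z_d)$. So this representation realizes $f$ on $Z$.

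4.4. *End of the proof*

Let $\rho$ realize $f$ on $\Sigma$, and let $R'\subset K$ be the $R$-algebra generated by its traces. Resolving self-intersections shows that $R'$ is generated by the traces of simple curves.

Every separating curve is a boundary component of an embedded two-holed torus. By (7), its trace is integral over $R$. So $R'$ is integral over $R$, and the homomorphism $R\to\mathbf C$ defined by $t$ extends to $R'$.

This yields a function $\chi:\pi_1\Sigma\to\mathbf C$ with $\chi(1)=2$ and $\chi(xy)+\chi(x^{-1}y)=\chi(x)\chi(y)$. Every such function is an $SL(2,\mathbf C)$ character [Lu2, §1.1]. Undoing the multiplication by a spin structure, we obtain Proposition 2.

Characters, twisted characters and the functions in Proposition 1 all have the form $c\mapsto\operatorname{tr}\rho(\vec c)$. Conversely, a one-holed torus has a flat framing in which all non-separating curves have winding number zero. On such a torus, $c\mapsto\operatorname{tr}\rho(\vec c)$ is therefore an ordinary character, so it satisfies (1). This proves Theorem 3. $\square$

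*Remark.* Some assumption on zeros is needed. Suppose the solution $t\equiv0$ had the stated form. The representation would be irreducible, so the fiber would act by $\pm I$. On a two-holed torus with non-separating boundary we would get $k_1=k_2=0$. But (7) at $\nu=1$ gives $(k_1-k_2)^2=\det G=16$.

## §5. Proof of Theorem 1

5.1. *Positivity of twisted characters*

A twisted character $t$ satisfies all the equations of [Lu1, Theorem 2], since they are trace identities. On a four-holed sphere, in the notation of Theorem 1(b), they give
$$t(z)+t(z')=t(x)t(y)-t(b_1)t(b_2)-t(b_3)t(b_4), \tag{12}$$
$$t(x)t(y)t(z)=t(x)^2+t(y)^2+t(z)^2+\sum_it(b_i)^2+\prod_it(b_i)-4+\Pi. \tag{13}$$
Here $\Pi$ is the sum of the six products $t(c)t(b_i)t(b_j)$ for which $c\in\{x,y,z\}$ and $c,b_i,b_j$ bound a pair of pants. An ordinary character satisfies these equations after $t$ is replaced by $-t$.

Theorems 1 and 2 of [Lu1] say that a function on $\mathcal S(\Sigma)$ is a trace function if it satisfies the equations on all one-holed tori and four-holed spheres, is at least $2$ on the boundary, and exceeds $2$ on all other curves.

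**Lemma 10.** *Let $g\ge1$ and $3g+r\ge5$. Suppose that a twisted character $t$ is real and at least $2$ on $\mathcal N$ and on the boundary components. Then $t$ is a trace function.*

**Proof.** Let $x$ be a separating curve that is not boundary parallel. We choose a pair of pants on each side of $x$.

On a side of positive genus, take one whose other two boundary curves are non-separating and are joined by an arc outside it. At least one side is of this kind. On a planar side, take any pair of pants. By induction on the number of boundary components on the planar side, we may assume $t\ge2$ on its other two boundary curves.

The union is a four-holed sphere in which $y,z,z'$ are non-separating. Equation (12) shows that $t(x)$ is real and positive. If $t(x)\le2$, then $t(x)t(y)t(z)\le t(y)^2+t(z)^2$, which contradicts (13). So $t(x)>2$.

Every non-separating curve lies in the interior of a four-holed sphere, so the last argument gives $t>2$ on $\mathcal N$ as well. Now apply [Lu1]. $\square$

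This use of (12) also shows that a trace function on a closed surface is determined by its values on $\mathcal N$. That gives the uniqueness in Theorem 1(a).

5.2. *Positive solutions*

Let $t$ be a positive solution. Then $t\ge2$, because for $t(b)<2$ the sequence (4) changes sign. If $t\not\equiv2$, some value exceeds $2$, which supplies the curve $a$ in Lemma 4.

Suppose every torus is reducible. The homomorphism $\lambda$ of Proposition 1 is positive on the lifts of non-separating curves, and these generate $H_1(U\Sigma)$. So $\lambda=e^\phi$ with $\phi\in H^1(U\Sigma;\mathbf R)$. For closed $\Sigma$ this group equals $H^1(\Sigma;\mathbf R)$, and $t=2\cosh\phi$. Conversely, every such function is a solution with $\kappa\equiv2$.

Suppose some torus is irreducible. We claim that $\epsilon=-1$. If not, $t$ is an ordinary character. Take a four-holed sphere in the interior of $\Sigma$ with connected complement, so that all its curves are non-separating. By (12) for $-t$,
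$$t(x)\,t(T_x^ny)<t(b_1)t(b_2)+t(b_3)t(b_4)\qquad\text{for all }n.$$

The sequence $t(T_x^ny)$ has the form $\operatorname{tr}(BE^nB'E^{-n})$. Here $E$ is the holonomy of $x$, and $B,B'$ are the holonomies of boundary curves on its two sides. Since $\operatorname{tr}E\ge2$, the sequence is either a polynomial in $n$ or a combination of positive real exponentials. Being bounded, it is constant.

The same holds for every $t\circ\varphi$. So $f(T_x^ny)$ is constant. However, the two pairs of pants adjacent to $x$ are good, so the representation realizing $f$ is irreducible on both. In an eigenbasis of its matrix $E$, the corresponding $B$ and $B'$ have non-zero off-diagonal entries. Then $\operatorname{tr}(BE^nB'E^{-n})$ is not constant. This contradiction proves the claim.

By Proposition 2, $t$ extends to a twisted character. If $r=0$, Lemma 10 shows that it is a trace function, which proves (a).

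If $r>0$, equation (12) shows that $t(b_1)$ is real, and that (2) is equivalent to $t(b_1)\ge2$. So (2) is necessary, and by Lemma 10 the conditions in (b) are sufficient. $\square$

## §6. The Closed Surface of Genus Two

Let $\Sigma=\Sigma_{2,0}$. We use the notation of §1.4 for the chain $x_1,\dots,x_5$. From $S^TC=-S$ we get
$$G=S^T(1-C),\qquad G(C-1)=S(C+C^{-1}-2). \tag{14}$$

6.1. *The solutions*

**Lemma 11.** *If $C+C^{-1}$ is a scalar $\theta$, then $G$ is the matrix of a unique solution $t$ on $\Sigma$. Every nowhere zero solution arises in this way. For each $d\in\mathcal N$, the boundary traces of $t$ on the two-holed torus $\Sigma-d$ satisfy*
$$(k_1+k_2)^2=(\theta+2)\,t(d)^2,\qquad(k_1-k_2)^2=(\theta-2)\big(t(d)^2-4\big). \tag{15}$$

**Proof.** Let $H=T_1\cdots T_5T_5\cdots T_1$ be the hyperelliptic involution, which fixes every curve. By [BH], $\operatorname{Mod}(\Sigma)$ is presented by the braid relations together with
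$$(T_1\cdots T_5)^6=1,\qquad H^2=1,\qquad [H,T_i]=1 .$$

Under the moves (6), $(T_1\cdots T_5)^6$ preserves every Gram matrix. The element $H$ replaces the basis by $(w,h_wv_2,\dots,h_wv_6)$, where $w=Cv_1$. This has the same Gram matrix as $(w,v_2,\dots,v_6)$. So $H$ preserves $G$ if and only if $\langle(C-1)v_1,v_j\rangle=0$ for all $j\ge2$. By (14), this means that $v_1$ is an eigenvector of $C+C^{-1}$.

The condition $C+C^{-1}=\theta$ is preserved by the moves. Hence $\operatorname{Mod}(\Sigma)$ acts on the right on the set of these matrices. The stabilizer of $x_1$ is generated by $T_1,T_3,T_4,T_5$ and $H$, all of which preserve $g_{12}$. So $t(\varphi x_1)=(G\cdot\varphi)_{12}$ is well defined. It satisfies (1) by (6), and (6) also gives uniqueness.

Conversely, let $t$ be a nowhere zero solution. Apply the criterion for $H$ to $t\circ(T_1\cdots T_5)^j$. It shows that each $v_i$ is an eigenvector of the self-adjoint operator $C+C^{-1}$. Since $g_{ij}\ne0$, the eigenvalues coincide.

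For (15) we may take $d=x_5$. Put $M=\nu S^T+S=S^T(\nu-C)$ and $\chi=\nu^2-\theta\nu+1$. The polynomial $\det M$ is palindromic and all its roots are roots of $\chi$, so $\det M=\chi^3$. Also $M^{-1}=(\nu S^{-T}+S^{-1})/\chi$. By Jacobi's formula for complementary minors, the leading $4\times4$ minor of $M$ is
$$\chi\cdot\big((\nu+1)^2-\nu g_{56}^2\big).$$
Compare this with (7) at $\nu=-1$ and at $\nu=1$. $\square$

6.2. *Proof of Theorem 2(a)*

By (7), equation (3) says that $k_1+k_2=-2t(x_5)$ on $W=\Sigma-x_5$. Let $\sigma$ be the spin structure on $W$ given by a flat framing. It equals $1$ on $\mathcal N(W)$ and $-1$ on $\partial W$. So the twisted characters of $W$ that extend $t$ have boundary values $-k_1,-k_2$. This shows that (3) is necessary.

Now let $t$ be a positive solution satisfying (3). By (15), $\theta=2$ and $k_1=k_2=-t(x_5)$. By Lemma 10, $t$ restricts to the trace function of a metric on $W$ with equal boundary values $t(x_5)$.

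By (14), $G$ has rank at most three, and $C$ acts trivially modulo the kernel of $G$. The leading $3\times3$ block of $G$ has determinant $2(2-\kappa)>0$, and $g_{12}>2$. So the form has signature $(1,2)$.

Thus the $v_i$ define points $o_i$ in the hyperbolic plane with $g_{ij}=2\cosh d(o_i,o_j)$. The points $o_1,o_2,o_3$ are not collinear. The $h_i$ act as half-turns about the $o_i$, and $h_6\cdots h_1=1$. In particular $h_5h_6=h_4h_3h_2h_1$. This isometry is not the identity, since otherwise $o_1,\dots,o_4$ would be collinear. So $t(x_5)>2$, and the pair $(o_5,o_6)$ is determined by $o_1,\dots,o_4$ up to translation along the axis of $h_4h_3h_2h_1$.

Glue the two boundary geodesics of $W$ with an arbitrary twist. Each resulting metric gives six points in the same way, and we may normalize the first four to be $o_1,\dots,o_4$. The fifth point moves continuously along the axis as the twist varies. By (6), each full twist advances it by $d(o_5,o_6)$. So it passes through $o_5$. The corresponding metric has matrix $G$, and hence has trace function $t$. $\square$

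6.3. *Proof of Theorem 2(b)*

Let $q=\varrho+\varrho^{-1}$ with $\varrho\ge1$, and put $\mu=\varrho^6$. Let $G_q$ be the matrix with the entries given in the theorem. For $z^6=\mu$, the vector $(z,z^2,\dots,z^6)$ is an eigenvector of $S+\mu S^T$. Its eigenvalue is
$$1+2qz+2q^2z^2+(q^3+q)z^3+2q^2z^4+2qz^5+z^6=\prod_{\omega=\varrho^{\pm1}}(z+\omega)(z^2+\omega z+\omega^2).$$
This vanishes at three sixth roots of $\mu$. So $S+\mu S^T$ and its transpose have rank at most three.

For $q>2$, it follows that $C$ has three-dimensional eigenspaces for $\mu$ and for $\mu^{-1}$. Hence $C+C^{-1}=\mu+\mu^{-1}$, and by continuity this also holds for $q=2$. Lemma 11 gives solutions $t_q$, whose values are polynomials in $q$. The two sides of (3) differ by $2q(q-2)(q+1)^2$. So $t_q$ is not a trace function for $q>2$.

The solution $t_2$ is a trace function. It belongs to the two-fold cover, branched at the vertices, of the double of the regular right-angled hexagon. Indeed, the sides and diagonals of that hexagon have lengths with hyperbolic cosines $2$, $4$ and $5$.

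Call a curve $d\in\mathcal N$ *long* if $t_q(d)>2$ for all $q\ge2$.

**Claim.** *If $a,a',d$ are distinct disjoint long curves, then $t_q$ is a trace function on $W=\Sigma-d$ for every $q\ge2$.*

Write $t_q(d)=2\cosh\ell$ and $\mu=e^{2m}$. By (15), the boundary traces on $W$ are $2\cosh(\ell\pm m)$ up to a common sign. Their sum is continuous in $q$, never zero, and negative at $q=2$. So they equal $-2\cosh(\ell\pm m)$.

Choose $b\subset W$ with $b\perp a,a'$, and take $\alpha,\alpha'>1$ in (8). By (9), the numbers $u$ and $w$ are positive. So the coefficients $\tau_{ij}$ never vanish. They are real and continuous in $q$. At $q=2$ they are non-negative, because $t_2(T_a^jT_{a'}^nb)>0$ for all $j,n$. Hence they are always positive.

Now consider the hyperbolic metrics on $W$ with boundary lengths $2|\ell\pm m|$ for which $a$ and $a'$ have traces $t_q(a)$ and $t_q(a')$. They have the same pair $\{u,w\}$ as $t_q$, and they have positive coefficients. Twisting along $a$ and $a'$ multiplies $\tau_{ij}$ by $s^is'^j$, for arbitrary $s,s'>0$. So one of these metrics has the same coefficients as $t_q$. It then has the same Gram matrix for the chain $a,b,a'$, and Lemma 3 proves the claim.

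In the situation of the claim, every curve $d'\in\mathcal N(W)$ is long. Choose a third non-separating curve disjoint from $d$ and $d'$. It lies in $\mathcal N(W)$, so it is long too, and the claim applies to $\Sigma-d'$. The curves $x_1,x_3,x_5$ are long. By (F1), the conclusion of the claim therefore holds for every $d\in\mathcal N$. $\square$

## Reference

[Ar] Arthamonov, S.: Classical limit of genus two DAHA. arXiv:2309.01011

[AS] Arthamonov, S., Shakirov, Sh.: Genus two generalization of $A_1$ spherical DAHA. arXiv:1704.02947

[BH] Birman, J., Hilden, H.: On the mapping class groups of closed surfaces as covering spaces. Ann. of Math. Studies **66** (1971), 81-115

[CS] Chekhov, L., Shapiro, M.: Symplectic groupoid and cluster algebras. arXiv:2304.05580

[DM] Dubrovin, B., Mazzocco, M.: Monodromy of certain Painlevé VI transcendents and reflection groups. Invent. Math. **141** (2000), 55-147

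[FM] Farb, B., Margalit, D.: A primer on mapping class groups. Princeton University Press, 2012

[FW] Fan, Y.-W., Whang, J. P.: Surfaces, braids, Stokes matrices, and points on spheres. arXiv:2009.07104

[Ge] Gervais, S.: A finite presentation of the mapping class group of a punctured surface. Topology **40** (2001), 703-725

[HJ] Humphries, S., Johnson, D.: A generalization of winding number functions on surfaces. Proc. London Math. Soc. **58** (1989), 366-386

[Li] Lickorish, W. B. R.: A representation of orientable combinatorial 3-manifolds. Ann. of Math. **76** (1962), 531-540

[LP] Labruère, C., Paris, L.: Presentations for the punctured mapping class groups in terms of Artin groups. Algebr. Geom. Topol. **1** (2001), 73-114

[Lu1] Luo, F.: Geodesic length functions and Teichmüller spaces. J. Differential Geom. **48** (1998), 275-317

[Lu2] Luo, F.: Characters of SL(2) representations of groups. J. Differential Geom. **53** (1999), 575-626

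[MT] Martínez-Granado, D., Thurston, D. P.: Lengths as intersections on surfaces. arXiv:2605.04031

[Pu] Putman, A.: A note on the connectivity of certain complexes associated to surfaces. Enseign. Math. **54** (2008), 287-301
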